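# Mixing in infinite measure without regular variation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give exact criteria for the two standard notions of mixing in infinite ergodic theory. A system with an aperiodic full-branch Gibbs–Markov first return map is Krickeberg mixing if and only if first returns at time $n$ are negligible among all returns at time $n$. Every conservative ergodic AFN interval map with indifferent fixed points is Krickeberg mixing, whatever its behaviour at those points. For all these interval maps we also determine exactly which bounded observables satisfy global-local mixing. None of the three theorems assumes regular variation.

## 1. Introduction

Let $f$ be a conservative ergodic transformation preserving a $\sigma$-finite measure $\mu$. Fix a set $Y$ with $\mu(Y)=1$. Let $\tau:Y\to\mathbb N$ be the first return time and $F=f^\tau$ the first return map. Put
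$$u_n=\mu(Y\cap f^{-n}Y),\qquad p_n=\mu(\tau=n).$$

*Krickeberg mixing* [K] asks that $\mu(E\cap f^{-n}E')\sim a_n\mu(E)\mu(E')$ for some sequence $a_n$ and all sufficiently regular sets $E,E'$. *Global-local mixing* [L] asks that
$$\lim_{n\to\infty}\int v\cdot g\circ f^n\,d\mu=\bar g\int v\,d\mu\quad\text{for all }v\in L^1(\mu),\tag{GL}$$
whenever $g\in L^\infty$ has an infinite-volume average $\bar g$.

### Previous results

Following Thaler [T], Melbourne and Terhesiu [MT] proved Krickeberg mixing for a large class of systems in which $\mu(\tau>n)$ is regularly varying with index $-\alpha$, where $\alpha\in(\frac12,1]$. Gouëzel [G] treated $\alpha\in(0,\frac12]$ under the extra condition $p_n=O(\mu(\tau>n)/n)$. For independent return times with regularly varying tails, Caravenna and Doney [CD] found the exact condition for the strong renewal theorem.

Much less was known without regular variation.

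* For Markov shifts, Krickeberg mixing reduces to the strong ratio limit property $u_{n+1}/u_n\to1$ [O, K]. This property can fail. Sufficient conditions go back to de Bruijn and Erdős [dBE] and to Garsia, Orey and Rodemich [GOR].
* Aaronson [A26] recently proved mixing for exact parabolic inner functions, using complex analysis.
* For general AFN maps, defined below, the transfer operator was known to converge only in the Cesàro sense [Z00].

Global-local mixing for intermittent maps was proved in special cases in [BGL, BL]. The most general result is that of Coates and Melbourne [CM]. They assume exact power tails $\mu(\tau>n)\sim cn^{-\alpha}$, Krickeberg mixing, and a condition on Jacobians.

### An exact criterion for Krickeberg mixing

Call $F$ *full-branch Gibbs–Markov* if it has a countable generating partition whose elements are mapped bijectively onto $Y$, and its log-Jacobian is uniformly Lipschitz on these elements. The metric is $\vartheta^{s(x,y)}$, where $\vartheta\in(0,1)$ and $s$ is the separation time. This is the standard base of a Young tower.

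**Theorem A.** *Suppose that $F$ is full-branch Gibbs–Markov, that $\tau$ is constant on partition elements, and that $\gcd\{n:p_n>0\}=1$. The following are equivalent.*

1. *$p_n=o(u_n)$.*
2. *For some sequence $a_n>0$ we have $\mu(E\cap f^{-n}E')/a_n\to\mu(E)\mu(E')$ for all cylinders $E,E'$ of $F$, including $Y$.*
3. *$u_{n+1}/u_n\to1$, and the transfer operator $P$ of $(f,\mu)$ satisfies $u_n^{-1}P^n(1_Yv)\to\int_Y v\,d\mu$ uniformly on $Y$, for every Lipschitz $v$.*

Taking $F$ to be a Bernoulli shift gives the following: *a recurrent aperiodic renewal sequence satisfies $u_{n+1}/u_n\to1$ if and only if $p_n/u_n\to0$.* I have not found even this special case in the literature.

Theorem A also lets us replace Gouëzel's condition by the optimal one. This extends the Caravenna–Doney theorem to dynamical systems.

**Corollary A′.** *In the setting of Theorem A, let $\mu(\tau>n)\sim1/A(n)$, with $A$ regularly varying of index $\alpha\in(0,\frac12]$. Then $\frac n{A(n)}P^n(1_Yv)\to\frac{\sin\pi\alpha}\pi\int_Y v\,d\mu$ uniformly on $Y$ for all Lipschitz $v$ if and only if*
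$$\lim_{\delta\to0}\limsup_{n\to\infty}\frac n{A(n)}\sum_{1\le z\le\delta n}p_{n-z}\frac{A(z)^2}z=0.\tag{CD}$$

### Intermittent interval maps

Let $\mathcal P$ be a finite or countable partition of $[0,1]$, up to a null set, into open intervals. A map $f:[0,1]\to[0,1]$ that is $C^2$ and strictly monotone on each $Z\in\mathcal P$ is an *AFN map* [Z98] if:

* **(A)** $f''/(f')^2$ is bounded.
* **(F)** There are finitely many images $fZ$.
* **(N)** There are $Z_1,\dots,Z_d\in\mathcal P$ with endpoints $\xi_1,\dots,\xi_d$ such that $f(x)\to\xi_s$ and $f'(x)\to1$ as $x\to\xi_s$ within $Z_s$. For each $\varepsilon>0$ we have $\inf|f'|>1$ outside $\bigcup_s Z_s\cap(\xi_s-\varepsilon,\xi_s+\varepsilon)$.

We assume that $d\ge1$ and that $f$ is conservative and ergodic for Lebesgue measure. No Markov property is required. Such a map has an infinite invariant measure $\mu=h\,dx$, unique up to scale.

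Choose open intervals $E_s\subset Z_s$ with endpoint $\xi_s$. Take them so small that the intervals $fE_s$ are disjoint, lie in $Z_s$, and contain no endpoint of any image $fZ$. Let $Y=[0,1]\setminus\bigcup_sE_s$, and normalise so that $\mu(Y)=1$.

**Theorem B.** *Every such map is Krickeberg mixing. More precisely, let $P$ be its transfer operator for Lebesgue measure. Then $u_{n+1}/u_n\to1$, and for every Riemann integrable $v$,*
$$u_n^{-1}P^nv\to h\int v\,dx$$
*uniformly on sets bounded away from $\xi_1,\dots,\xi_d$.*

For $g\in L^\infty$ define
$$B_N(g)=\sum_{j=0}^N\int_{\{\tau>j\}}g\circ f^j\,d\mu .$$
This is the integral of $g$ along excursions from $Y$, cut off at time $N$.

**Theorem C.** *For every such map, every $g\in L^\infty$ and every $\bar g\in\mathbb R$, property (GL) holds if and only if $B_N(g)/B_N(1)\to\bar g$.*

Let $X_{j,s}$ be the set of points of $E_s$ that first hit $Y$ at time $j$, and let $X_j=\bigcup_sX_{j,s}$. As in [CM], call $g$ *global with average $\bar g$* if its $\mu$-average over $X_1\cup\dots\cup X_N$ tends to $\bar g$. We write $|E|$ for Lebesgue measure.

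**Corollary C′.**

* **(a)** *If for each $s$ the $\mu$-average of $g$ over $X_{1,s}\cup\dots\cup X_{N,s}$ tends to $\bar g$, then (GL) holds.*
* **(b)** *If $|X_{j,s}|/|X_j|$ converges for each $s$, then (GL) holds for all global observables. This hypothesis is vacuous when $d=1$.*
* **(c)** *If $|f(x)-x|\sim c_s|x-\xi_s|^{1+1/\alpha_s}$ in $Z_s$ for each $s$, with $c_s>0$ and $\alpha_s\in(0,1]$, then (GL) holds if and only if $g$ is global with average $\bar g$.*

Part (c) covers the AFN examples of [CM], and shows that their class of observables cannot be enlarged. Theorems B and C also cover branches such as $x+e^{-1/x}$ and $x+x^3(2+\sin\log x)$, to which [MT, G, CM] do not apply. We obtain no rates of convergence, and Theorem C does not address the non-AFN examples of [CM].

Below, $c$ and $C$ denote positive constants that may change from line to line. Suprema and infima of functions are essential ones.

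## 2. A ratio limit theorem for renewal operators

We use the renewal operators of Sarig [S]. Let $\nu$ be a reference measure. It will be $\mu$ in §3 and Lebesgue measure afterwards. Let $P$ be the transfer operator of $(f,\nu)$ and let $h=d\mu/d\nu$. Functions on $Y$ are extended by zero. On such functions define
$$T_nv=1_YP^nv,\qquad R_jv=P^j(1_{\{\tau=j\}}v),\qquad R=\sum_jR_j,\qquad \Pi v=1_Yh\int v\,d\nu .$$
Put $\bar R_k=\frac1k\sum_{i<k}R^i$ and $t_n=\inf_YT_n1$. Then $t_0=1$, and
$$T_n=\sum_{j=1}^nR_jT_{n-j}=\sum_{j=1}^nT_{n-j}R_j\quad(n\ge1),\qquad T_{n+k}\ge T_nT_k,\qquad t_{n+k}\ge t_nt_k .$$

**Proposition 1.** *Let $\mathcal B$ be a Banach space of functions on $Y$ that contains $1$ and $h$ and satisfies $\|v\|_\infty\le\|v\|$. Suppose that $R$ and the $R_j$ are bounded on $\mathcal B$, and that:*

* **(H1)** *$\inf_Y h>0$, $R_j1\le Cp_j$, and $\|\bar R_k-\Pi\|_{\mathcal B\to L^\infty}\to0$.*
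* **(H2)** *For each $\varepsilon>0$ and each $N\ge N_0(\varepsilon)$ there is $c>0$ such that $T_Nv\ge c$ whenever $v\ge0$, $\|v\|\le1$ and $\int v\,d\nu\ge\varepsilon$.*
* **(H3)** *$\|T_n\|\le Ct_n$ for large $n$.*
* **(H4)** *$\varepsilon_J:=\limsup_n t_n^{-1}\sum_{J<j\le n}p_j\|T_{n-j}\|$ tends to $0$ as $J\to\infty$.*

*Then $u_{n+1}/u_n\to1$ and $\|u_n^{-1}T_n-\Pi\|_{\mathcal B\to L^\infty}\to0$.*

**Proof.** *Step 1: $t_{n+1}\asymp t_n$.* By (H2) there is $N$ with $t_j>0$ for $j\ge N$. We have $t_n\le C\sum_jp_j\|T_{n-j}\|$. So (H3) and (H4) give a $J$ such that $t_n\le C\max_{1\le j\le J}t_{n-j}$ for large $n$. Iterating $N+1$ times and using supermultiplicativity,
$$t_n\le C\max_{N<j\le(N+1)J}t_{n-j}\le C\min(t_{n-1},t_{n+1}).$$

*Step 2: $\|T_{n+1}-T_n\|_{\mathcal B\to L^\infty}=o(t_n)$.* We use a maximum principle in the spirit of [EFP]. Let $v$ range over $\{2+w:\|w\|\le1\}$ and write $v_n=T_nv$. All estimates are uniform in $v$. For large $n$ we have $t_n\le v_n$ and $\|v_n\|\le Ct_n$. By (H4),
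$$\Big\|v_n-\sum_{j\le J}R_jv_{n-j}\Big\|_\infty\le(C\varepsilon_J+o(1))t_n.\tag{1}$$

Make either of the following two choices:
$$\lambda=\limsup_n\,\sup_v\,\sup_Y\frac{v_{n+1}}{v_n},\qquad d_n=\lambda v_n-v_{n+1};$$
$$\lambda=\liminf_n\,\inf_v\,\inf_Y\frac{v_{n+1}}{v_n},\qquad d_n=v_{n+1}-\lambda v_n.$$
It suffices to prove that $\lambda=1$ in both cases. By Step 1, $0<\lambda<\infty$ and $\|d_n\|\le Ct_n$. By the definition of $\lambda$, $d_n\ge-o(t_n)$. Moreover, $\inf d_n=o(t_n)$ along some sequence of pairs $(n,v)$ with $n\to\infty$.

The sequence $d_n$ also satisfies (1). Fix $N$, discard the terms with $N<j\le J$, and let $J\to\infty$. This gives $d_n\ge\sum_{j\le N}R_jd_{n-j}-o(t_n)$. Induction on $N$, using the renewal equation, yields
$$d_n\ge T_Nd_{n-N}-o(t_n).$$

Add a constant $o(t_{n-N})$ to $d_{n-N}$ to make it nonnegative, divide by $Ct_{n-N}$, and apply (H2). Along the chosen pairs we obtain
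$$\limsup\frac{\|d_{n-N}\|_1}{t_{n-N}}\le C\varepsilon\qquad\text{for every }N\ge N_0(\varepsilon),$$
with $C$ independent of $N$ and $\varepsilon$.

Fix $J$. Use $J$ consecutive values of $N$ and let $\varepsilon\to0$. We get a new sequence of pairs, with $n\to\infty$, along which $\|d_{n-j}\|_1=o(t_n)$ for $1\le j\le J$. Along it, $\|v_{n-j}-\lambda^{-j}v_n\|_1=o(t_n)$ for $j\le J$. Integrating (1) gives
$$\Big|\int_{\{\tau\le J\}}(1-\lambda^{-\tau})v_n\,d\nu\Big|\le\big(C\varepsilon_J+C\nu(\tau>J)+o(1)\big)t_n .$$
The left side is at least $|1-\lambda^{-1}|\,\nu(\tau\le J)\,t_n$. Letting $J\to\infty$ gives $\lambda=1$.

*Step 3: conclusion.* Write $\approx$ for equality up to $o(t_n)$ in the norm $\mathcal B\to L^\infty$. Step 2, (H4) and the two renewal equations give $T_n\approx RT_n$ and $T_n\approx T_nR$. For the second relation we use
$$\|T_{n-j}R_jv\|_\infty\le Cp_j\|v\|_\infty\|T_{n-j}1\|_\infty .$$
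Hence $T_n\approx\bar R_kT_n$ and $T_n\approx T_n\bar R_k$ for every $k$. By (H1), (H3) and positivity, $T_n\approx\Pi T_n$ and $T_n\approx T_n\Pi$. Therefore $T_n\approx\Pi T_n\Pi=u_n\Pi$. Finally $u_n=\int T_nh\,d\nu\asymp t_n$, and $u_{n+1}/u_n\to1$ by Step 2. ∎

## 3. Proof of Theorem A

For a finite sequence $\omega=(\omega_1,\dots,\omega_k)$ of positive integers, put $\#\omega=k$, $|\omega|=\sum_i\omega_i$, and
$$[\omega]=\mu(\tau\circ F^{i-1}=\omega_i\text{ for }1\le i\le k).$$
Then $u_n=\sum_{|\omega|=n}[\omega]$.

Let $\mathcal B$ be the space of Lipschitz functions. We use the standard Gibbs–Markov estimates [AD]. First, $R^k\to\Pi$ in norm on $\mathcal B$. Second, if $E$ is a union of $k$-cylinders, then
$$\|R^k(1_Ev)\|\le C\mu(E)\|v\|,\qquad D^{-1}\mu(E)\le R^k1_E\le D\mu(E).$$
Consequently
$$D^{-1}[\omega][\omega']\le[\omega\omega']\le D[\omega][\omega'],\tag{2}$$
and $\|T_n\|\asymp t_n\asymp u_n$. The gcd condition gives $u_n>0$ for large $n$.

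The next lemma is the key step. Its hypothesis says only that an orbit conditioned to return at time $n$ is unlikely to do so in a single excursion. Its conclusion is that the length of the first excursion is tight.

**Lemma 2.** *Let $\mathbb P_n(\omega)=[\omega]/u_n$ on $\{|\omega|=n\}$. If $p_n=o(u_n)$, then*
$$\lim_{J\to\infty}\limsup_{n\to\infty}\mathbb P_n(\omega_1>J)=0.$$

**Proof.** Put $\delta_J=\sup_{j>J}p_j/u_j$, and take $J$ so large that $\delta_J\le\frac12$. By (2), moving at most three entries of $\omega$ to other positions changes $[\omega]$ by a bounded factor. Indeed, this amounts to cutting $\omega$ into a bounded number of blocks and permuting them. Any event that mentions $\omega_i$ includes the condition $\#\omega\ge i$.

*Step 1: $\mathbb P_n(\#\omega=k)\to0$ for each $k$.* Some entry $\omega_i=j$ is at least $n/k$. Replace it by an arbitrary sequence with sum $j$. For fixed $i$ and $k$, the resulting sequence determines both $\omega$ and the replacement. By (2), the resulting sequences have total weight at least $c[\omega]u_j/p_j$. Thus
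$$\mathbb P_n(\#\omega=k)\le Ck\sup_{j\ge n/k}p_j/u_j\to0 .$$

*Step 2: $\mathbb P_n(\omega_1,\omega_2,\omega_3>J)\le C\delta_J$.* Define
$$\Omega_i=\{\min(\omega_{i+1},\omega_{i+2})>\max(\omega_1,\dots,\omega_i)\}.$$
Given positions $a<b\le i+2$, move the entries $\omega_{i+1},\omega_{i+2}$ to these positions. This injects $\Omega_i$ into the event that the entries at $a$ and $b$ both exceed all the others among the first $i+2$. These $\binom{i+2}2$ events are disjoint, so
$$\mathbb P_n(\Omega_i)\le Ci^{-2}.$$

After permuting the first three entries, it suffices to bound the probability that $J<\omega_1\le\min(\omega_2,\omega_3)$. Such a sequence has the form $j\omega'$ with $j>J$ and $\omega'_1,\omega'_2\ge j$. Since $p_j\le2\delta_J(u_j-p_j)$, inequality (2) gives
$$[j\omega']\le C\delta_J\sum_{|\eta|=j,\ \#\eta\ge2}[\eta\omega'].$$
If $\#\eta=i\ge2$, then all entries of $\eta$ are smaller than $j$, so $\eta\omega'\in\Omega_i$. Also, $i$ and $\eta\omega'$ together determine $\eta$ and $\omega'$. The probability is therefore at most
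$$C\delta_J\sum_i\mathbb P_n(\Omega_i)\le C\delta_J .$$

*Step 3.* Fix $M\ge3$. If $\#\omega\ge M$, let $V$ be the number of $i\le M$ with $\omega_i>J$. Otherwise let $V=0$. Moving entries and using Step 2,
$$\mathbb E_nV\ge cM\,\mathbb P_n(\omega_1>J,\ \#\omega\ge M),\qquad\mathbb E_n\binom V3\le CM^3\delta_J .$$
Since $V\le2+\binom V3$, Step 1 gives
$$\limsup_n\mathbb P_n(\omega_1>J)\le C(M^{-1}+M^2\delta_J).$$
Let $J\to\infty$ and then $M\to\infty$. ∎

**Proof of Theorem A.** Statement 3 implies statement 2, because indicators of cylinders are Lipschitz.

Assume statement 2. Then $a_n\sim u_n$. Let $E$ be a finite union of partition elements. For large $n$ we have $\{\tau=n\}\subset(Y\setminus E)\cap f^{-n}Y$. Thus $\limsup p_n/u_n\le1-\mu(E)$, which gives statement 1.

Assume statement 1. We verify the hypotheses of Proposition 1. Conditions (H1) and (H3) follow from the estimates above. Condition (H4) is Lemma 2, because $\sum_{j>J}p_ju_{n-j}\le Du_n\mathbb P_n(\omega_1>J)$.

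For (H2), choose finitely many cylinders of diameter at most $\varepsilon/4$ whose union has measure at least $1-\varepsilon/4$. Any $v$ as in (H2) is at least $\varepsilon/2$ on one of them. So $T_jv\ge c$ for some $j$ in a fixed finite set. Then $T_Nv\ge ct_{N-j}>0$ for large $N$. ∎

**Proof of Corollary A′.** Put $\beta_k(n)=A(n)^k/n$, $\beta_k(0)=1$, and $\kappa=\pi^{-1}\sin\pi\alpha$. We use three known facts, none of which requires (CD):

* $\liminf u_n/\beta_1(n)\ge\kappa$ [MT, Theorem 2.3].
* $\sum_{i\le n}u_i\sim\kappa A(n)/\alpha$ [A97, §3.8].
* $|\sum_nu_n\rho^ne^{in\theta}|\le CA(1/|\theta|)$ for $0<\rho<1$ and $0<|\theta|\le\pi$ [MT, Proposition 2.9 and Lemma 4.1].

The first two facts imply $\sum_{i\le n}|u_i-\kappa\beta_1(i)|=o(A(n))$. The excursion lengths of an orbit returning at time $n$ sum to $n$, so
$$nu_n=\sum_{a+j+b=n}j\int T_aR_jT_b1\,d\mu,\qquad\int T_aR_jT_b1\,d\mu\asymp u_ap_ju_b.\tag{3}$$

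We first show that each side of the corollary implies both $p_n=o(u_n)$ and $u=O(\beta_1)$. For the convergence statement this follows from Theorem A. Now assume (CD). Its term $z=1$ gives $p_n=o(\beta_1(n))=o(u_n)$.

We prove $u^{*k}=O(\beta_k)$ for the convolution powers of $u$, by downward induction on $k$. If $k\alpha>1$, Cauchy's formula on the circle of radius $1-1/n$ gives
$$u^{*k}_n\le C\int_0^\pi\min\{A(n),A(1/\theta)\}^k\,d\theta\le C\beta_k(n).$$
If the bound holds for $k+1\ge2$, then (3) gives
$$nu^{*k}_n=k\sum_aau_a\,u^{*(k-1)}_{n-a}\le C\sum_jjp_j\,\beta_{k+1}(n-j)\le CA(n)^k .$$
For the last inequality, fix a small $\delta$. When $j<(1-\delta)n$, use $\sum_{j\le n}jp_j\le Cn/A(n)$. Otherwise use $\beta_{k+1}(z)\le CA(n)^{k-1}\beta_2(z)$ and (CD).

We may therefore assume $p_n=o(u_n)$ and $u=O(\beta_1)$. Together with the Cesàro estimate above, this gives
$$u*u\sim\kappa^2\,\beta_1*\beta_1\sim\kappa^2\,\mathrm B(\alpha,\alpha)\,\beta_2,$$
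where $\mathrm B$ is the beta function. By Proposition 1, the integral in (3) is $(1+o(1))u_ap_ju_b$ as $a,b\to\infty$, uniformly in $j$. When $a+b\to\infty$, the terms with $a$ or $b$ bounded are negligible, since $\beta_1=o(\beta_2)$. So the terms of (3) with $j<(1-\delta)n$ sum to
$$(1+o(1))\,A(n)\,\kappa^2\,\mathrm B(\alpha,\alpha)\,\alpha\int_0^{1-\delta}x^{-\alpha}(1-x)^{2\alpha-1}dx .$$
The coefficient of $A(n)$ tends to $\kappa$ as $\delta\to0$. Up to $o(A(n))$, the sum of the remaining terms is comparable to $n\sum_{1\le z\le\delta n}p_{n-z}\beta_2(z)$. Hence $u_n\sim\kappa\beta_1(n)$ if and only if (CD) holds. Theorem A completes the proof. ∎

## 4. Proof of Theorem B

### 4.1 The induced map

Let $\phi_Z$ be the inverse of $f|_Z$, and put $\phi_s=\phi_{Z_s}$. By (A) and (F), the functions $\log|\phi_Z'|$ are uniformly Lipschitz and $\sum_Z\sup|\phi_Z'|<\infty$. In particular $P$ preserves bounded variation.

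Put $X_{0,s}=fE_s\setminus E_s\subset Y$, so that $X_{j,s}=\phi_s^jX_{0,s}$. For $j\ge1$ define
$$H_{j,s}=\phi_s^{j-1}E_s,\qquad H_j=\bigcup_sH_{j,s},\qquad\ell_j=|X_j|,\qquad r_j=|H_j|=\sum_{i\ge j}\ell_i,\qquad m_j=\sum_{i=1}^jr_i .$$
Define $\ell_{j,s}$ and $r_{j,s}$ in the same way for a single fixed point.

Since $0<\phi_s'\le1$, the sequence $\ell_{j,s}$ is decreasing in $j$. This monotonicity will replace regular variation. Also,
$$\ell_{j,s}=\int_{H_{j,s}}(1-\phi_s')\,dx\le Cr_{j,s}^2,$$
so $\sum_jr_{j,s}\ge c\sum_j\ell_{j,s}/r_{j,s}=\infty$. Summing the oscillations of $\log\phi_s'$ gives
$$(\phi_s^j)'=e^{O(r_i)}\,\ell_{i+j,s}/\ell_{i,s}\quad\text{on }X_{i,s},\tag{4}$$
uniformly in $i,j\ge0$. Here $r_0=1$ and $\ell_{0,s}=|X_{0,s}|$.

Each set $f(Z\cap Y)$ either contains or misses each $E_s$. By conservativity, each $E_s$ is contained in at least one of them. Hence $P1_Y\asymp1$ on $\bigcup_sE_s$. It follows that $p_{j+1}\asymp\ell_j$ and $\mu(\tau>j)\asymp r_j$. In particular,
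$$p_j\le Cp_i\qquad(2\le i\le j).\tag{5}$$

The branch domains of $F$ are the components of the sets $Z\cap\{\tau=j\}$. They have finitely many images, which are among the $X_{0,s}$ when $j\ge2$. We have $|F'|\ge\theta^{-1}$ for some $\theta<1$. By (4), $\sum_j(\phi_s^j)'$ is bounded on $X_{0,s}$, so $F$ satisfies (A).

For a conservative ergodic uniformly expanding map satisfying (A) and (F), the following is known [R, Z98]. The transfer operator is quasi-compact and power bounded on $BV$, the eigenvalue $1$ is simple, and the invariant density lies in $BV$ and is bounded away from zero. This gives (H1) with $\mathcal B=BV(Y)$.

**Lemma 3.** *For each $\eta>0$ there is $n_0\ge2$ with the following property. For every $n\ge n_0$ there is $c_n>0$ such that $T_n1_I\ge c_n$ for all intervals $I\subset Y$ of length at least $\eta$.*

**Proof.** All such intervals contain a member of one finite family of intervals, so it suffices to treat a single $I$.

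By (H1), $\inf\bar R_k1_I>0$ for some $k$. Since $\sum_{j\le J}R_j\to R$ in operator norm on $L^\infty$, there is $M$ with $\inf_Y\sum_{n\le M}T_n1_I>0$. Therefore
$$\inf_{[0,1]}\sum_{n\le M+1}P^n1_I>0 .$$

Each summand has bounded variation, so one of them has a positive limit at $\xi_1$ from within $E_1$. Thus $P^a1_I\ge c1_H$ for some $a$ and some $H=H_{j,1}$. Now $P^j1_H\ge c1_{X_{0,1}}$. Applying the previous paragraph to $X_{0,1}$ gives $\inf\sum_{n\le M'}P^n1_H>0$ for some $M'$. Finally $P1_H\ge c1_H$, so $\inf P^n1_H>0$ for every $n\ge M'$. ∎

A function $v$ as in (H2) is at least $\varepsilon/2$ on an interval whose length is bounded below in terms of $\varepsilon$. This follows by considering lower Riemann sums of mesh at most $\varepsilon/2$. So Lemma 3 proves (H2).

### 4.2 Words

A *letter* is a branch of $F$. A *word* $w$ of length $\#w=k$ is a branch of $F^k$, viewed as a string of letters. Write $|w|$ for its total return time, $I_w$ for its image, and $\phi_w:I_w\to Y$ for its inverse. Put
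$$W(w)=\sup|\phi_w'|,\qquad R_wv=1_{I_w}|\phi_w'|\,v\circ\phi_w .$$
The empty word has $I_w=Y$ and $W(w)=1$. We have $T_n=\sum_{|w|=n}R_w$.

The functions $\log|\phi_w'|$ are uniformly Lipschitz, so $\|R_w\|\le CW(w)$. The letters with $|z|=j$ have total weight $\sum W(z)\asymp p_j$. For a string $z$ of letters, let $\Theta(z)$ be the product of their weights. Then $\Theta(z)\le\theta^{\#z}$ and $W(wz)\le W(w)\Theta(z)$.

Without a Markov property, $I_w$ may be very short. We handle this with a decomposition in the spirit of [CT].

An *end* of an interval is an endpoint together with the side on which the interval lies. Let $\mathcal E$ be the finite set of ends of images of letters. For $e\in\mathcal E$, let $z(e,a)$ be the string of the first $a$ letters in the one-sided itinerary of $e$, when this is defined.

For a nonempty word $w$, each end of $I_w$ has the form $F^ae$, where
$$e\in\mathcal E,\qquad 0\le a<\#w,\qquad w\text{ ends with }z(e,a).\tag{6}$$
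This follows by induction on $\#w$. Indeed, an end of the intersection of $I_w$ with a branch domain is an end of one of these two intervals.

Fix $N_*$ with $\#\mathcal E\sum_{a\ge N_*}\theta^{a/2}\le\frac12$. Call $w$ *good* if it is empty, or if both ends of $I_w$ have representations (6) with $a<N_*$. Good words have only finitely many images. By Lemma 3 we can fix $n_0\ge2$ such that $t_n>0$ for $n\ge n_0$ and
$$T_{n_0}R_w1\ge cW(w)\quad\text{for all good }w.\tag{7}$$

A word that is not good ends with a block $z(e,a)$ with $a\ge N_*$. Removing such blocks repeatedly, we can write every word as $wz$ with $w$ good and $z\in\mathcal S$. Here $\mathcal S$ is the set of concatenations of such blocks, including the empty one. By the choice of $N_*$,
$$\sum_{z\in\mathcal S}\theta^{\#z/2}\le2.\tag{8}$$
In particular, for every set $\mathcal L$ of words that is closed under taking prefixes,
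$$\sum_{w\in\mathcal L}W(w)\le2\sum_{w\in\mathcal L,\ w\text{ good}}W(w).\tag{9}$$

### 4.3 Verification of (H3) and (H4)

Let $\sigma_n=\sum_{|w|=n}W(w)$, and let $\sigma_n^*$ be the same sum over good words. Then $t_n\le\sigma_n<\infty$ and $\|T_n\|\le C\sigma_n$. By (7), $\sigma_n^*\le Ct_{n+n_0}$.

The words of each fixed length have total weight at least $1$, so $\sum\sigma_n=\infty$. By (9), $\sum t_n=\infty$. Fekete's lemma then gives $\lim t_n^{1/n}\ge1$.

*Step 1: long excursions.* This step is related to the monotonicity criterion of [GOR]. Let $M\ge n_0$, and classify words by their last letter of return time greater than $M$. We obtain
$$T_n1\ge\sum_{k=n_0}^M\ \sum_{M<i\le n-k}T_kR_iT_{n-k-i}1 .$$
Single letters are good, so $T_kR_i1\ge c\,t_{k-n_0}p_i$ by (7). Putting $j=i+k$ and using (5),
$$t_n\ge c\Big(\sum_{k\le M-n_0}t_k\Big)\sum_{2M<j\le n}p_jt_{n-j}.$$
Since $\sum t_k=\infty$, there are $\varepsilon'_J\to0$ such that
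$$\sum_{J<j\le n}p_jt_{n-j}\le\varepsilon'_Jt_n\qquad\text{for all $n$ and all large $J$}.\tag{10}$$
In particular $p_n=o(t_n)$.

*Step 2: short images.* Choose $J_0$ such that $W(z)\le\theta\,t_{|z|}$ for all letters with $|z|>J_0$. Let $z$ be any string, and let $S\le J_0\#z$ be the total return time of those of its letters whose return time is at most $J_0$. Since $\lim t_n^{1/n}\ge1$, we have $t_{S+n_0}\ge c\,\theta^{\#z/2}$. Supermultiplicativity now gives
$$\Theta(z)\le\theta^{\#z}\prod_{|z_i|>J_0}t_{|z_i|}\le C\theta^{\#z/2}\,t_{|z|+n_0}.$$
With $n_1=2n_0$, it follows from (8) that
$$\sigma_n\le\sum_{z\in\mathcal S,\ |z|\le n}\sigma^*_{n-|z|}\Theta(z)\le C\sum_{z\in\mathcal S,\ |z|\le n}\theta^{\#z/2}\,t_{n-|z|+n_0}\,t_{|z|+n_0}\le Ct_{n+n_1}.\tag{11}$$

*Step 3: removing the delay.* By (5), (11) and (10),
$$\sum_{J+n_1<j\le n}p_j\sigma_{n-j}\le C\sum_{J+n_1<j\le n}p_{j-n_1}t_{n-j+n_1}\le C\varepsilon'_Jt_n.\tag{12}$$
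This proves (H4).

Next, $\sigma_n\le C\sum_jp_j\sigma_{n-j}$ and $t_n\le\sigma_n$. So (12) gives a fixed $J$ with $\sigma_n\le C\max_{1\le j\le J}\sigma_{n-j}$ for large $n$. Iterate this $3n_0$ times and apply (11):
$$\sigma_n\le C\max_{3n_0\le j\le3n_0J}t_{n-j+n_1}\le Ct_n .$$
The last inequality holds because $t_n\ge t_{n-j+n_1}t_{j-n_1}$ and $j-n_1\ge n_0$. This proves (H3).

### 4.4 Conclusion

Proposition 1 gives convergence on $Y$ for $v\in BV(Y)$. It applies equally to each larger set $[0,1]\setminus H_J$. Testing on $h1_Y$ shows that the normalisations agree asymptotically. By approximating from above and below with step functions, we obtain the theorem for Riemann integrable $v$ that vanish on some $H_J$.

It remains to bound the contribution of $H_J$. We have $1_{H_J}\le CP1_{\{\tau>J\}}$. So, on $Y$ and for large $n$,
$$P^n1_{H_J}\le C\sum_{J<j\le n+1}T_{n+1-j}R_j1\le C\varepsilon'_{J-n_1}u_n$$
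by (12). Letting $J\to\infty$ gives convergence on $Y$ for all Riemann integrable $v$. The intervals $E_s$ can be taken arbitrarily small, so Theorem B follows. ∎

## 5. Proof of Theorem C

We may assume that $\bar g=0$ and $|g|\le1$. Put
$$b_j=\int_{\{\tau>j\}}g\circ f^j\,d\mu,\qquad B_N=\sum_{0\le j\le N}b_j,$$
with $B_N=0$ for $N<0$. Then $|b_j|\le Cr_j$ and $B_N(1)\asymp m_N\to\infty$. We must show that (GL) is equivalent to $B_N=o(m_N)$. We will often use that $m_N/N$ is decreasing.

### 5.1 Reduction to a convolution

Decomposing according to the last visit to $Y$ gives, for $v\in BV(Y)$,
$$\int v\cdot g\circ f^n\,dx=\sum_{j=0}^n\int_{\{\tau>j\}}T_{n-j}v\cdot g\circ f^j\,dx .$$
This identity with $1$ in place of both $g$ and $v$ shows that $(u*r)_n\le C$. Theorem B then gives
$$\int v\cdot g\circ f^n\,dx=(u*b)_n\int v\,dx+o(1).\tag{13}$$

The space $BV(Y)$ is dense in $L^1(Y)$, and $P^j$ maps $L^1(X_j)$ into $L^1(Y)$. Hence (GL) is equivalent to
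$$y_n:=(u*b)_n\to0 .$$

Summing $(u*r)_n\le C$ over $a\le n<a+2K$ gives a bound that we will need later:
$$\sum_{a\le i<a+K}u_i\le CK/m_K\qquad(a\ge0,\ K\ge1).\tag{14}$$

*Necessity.* Let $\pi_j=\mu(\tau>j)$. Formula (13) for the observable $1$ gives $u*\pi=1+o(1)$. The convolution of $r$ with any sequence tending to zero is $o(m_N)$. So if $y_n\to0$, then
$$B_N=(u*\pi*b)_N+o(m_N)=(\pi*y)_N+o(m_N)=o(m_N).$$

From now on we assume $B_N=o(m_N)$ and prove that $y_n\to0$.

### 5.2 Two estimates

**Lemma 4.** *$b_j=o(m_j/j)$.*

**Proof.** The function $P(h1_Y)$ has bounded variation. Let $\kappa_s>0$ be its limit at $\xi_s$ from within $E_s$. Then
$$b_j=\int_{H_j}P(h1_Y)\,g\circ f^{j-1}dx=\hat b_j+o(r_j),\qquad\hat b_j=\sum_s\kappa_s\int_{E_s}g\,(\phi_s^{j-1})'\,dx.\tag{15}$$
Since $(\phi_s^j)'$ decreases in $j$, we have $|\hat b_{j+1}-\hat b_j|\le C\ell_j$. Monotonicity also gives $jr_j\le m_j$ and $j^2\ell_j\le2m_j$.

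Fix $\delta\in(0,1)$ and let $k=\lceil\delta j\rceil$. Then
$$kb_j=B_{j+k}-B_j+O(k^2\ell_j)+o(kr_j).$$
Hence $\limsup j|b_j|/m_j\le C\delta$. ∎

The next lemma says that one long excursion makes the system insensitive to shifts in time. Related estimates for Markov chains are studied in [CK].

**Lemma 5.** *There are $\delta_j\to0$ such that, for all $j\ge n_0$ and $n,k\ge1$,*
$$\|P^{n+k}1_Y-P^n1_Y\|_1\le C\Big(\frac{m_j}{nr_j}+\frac{k\ell_j}{r_j}\Big)+\delta_j .$$

**Proof.** Let $\mathcal L$ be the set of words, including the empty one, all of whose letters have return time at most $j$. Put
$$\Sigma=\sum_{w\in\mathcal L}W(w),\qquad G=\sum_{w\in\mathcal L}R_w1 .$$
Since $j\ge n_0$, we have $G\ge T_{n_0}G$. By (7) and (9), $G\ge c\Sigma$. Classifying points by the word that precedes their first excursion longer than $j$ gives $\int_{\{\tau>j\}}G\,dx\le1$. Therefore
$$\Sigma\le C/r_j .$$

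Let $\rho$ be the first time at which an orbit starting in $Y$ enters $H_j$. Then
$$\int_Y\rho\,dx\le\int_YG\min(\tau,j)\,dx\le Cm_j/r_j,$$
so $|\{\rho>n\}|\le Cm_j/(nr_j)$. With $\psi_w=1_{H_j}PR_w1$ we have
$$P^n1_Y=P^n1_{\{\rho>n\}}+\sum_{w\in\mathcal L,\ |w|<n}P^{n-|w|-1}\psi_w.\tag{16}$$

We next approximate $\psi_w$ by a constant on each $H_{j,s}$. On that interval,
$$\psi_w=\sum_Z|\phi_Z'|\,(R_w1)\circ\phi_Z\le CW(w),$$
where the sum is over those $Z$ with $E_s\subset f(Z\cap Y)$. Let $U_j$ be the union of the corresponding open intervals $\phi_ZH_{j,s}$, over all such $Z$ and all $s$. If no endpoint of $I_w$ lies in $U_j$, then $\psi_w$ oscillates by at most $CW(w)r_j$ on each $H_{j,s}$.

The sets $U_j$ decrease to the empty set. So there are $a_j\to\infty$ such that no point $F^ae$ with $e\in\mathcal E$ and $a<a_j$ lies in $U_j$. By (6), the words of $\mathcal L$ for which $I_w$ has an endpoint in $U_j$ have total weight at most $C\Sigma\theta^{a_j}$. Writing $\gamma_{w,s}=\inf_{H_{j,s}}\psi_w\le CW(w)$, we conclude that
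$$\sum_{w\in\mathcal L}\Big\|\psi_w-\sum_s\gamma_{w,s}1_{H_{j,s}}\Big\|_1\le Cr_j\Sigma\,(r_j+\theta^{a_j})\longrightarrow0.\tag{17}$$

Finally, $P1_{H_{j,s}}\le1$ on $H_{j,s}$, and its mass outside $H_{j,s}$ is $\ell_{j,s}$. Hence $\|(P-I)1_{H_{j,s}}\|_1=2\ell_{j,s}$, and so $\|(P^k-I)1_{H_{j,s}}\|_1\le2k\ell_{j,s}$. Apply $P^k-I$ to (16), and use (17) together with $\sum_w\gamma_{w,s}\le C/r_j$. ∎

### 5.3 Sufficiency

Fix $\varepsilon\in(0,1)$. For large $n$ define
$$L=\max\{j:m_j/r_j\le\varepsilon n\},\qquad Q=\max_{1\le j\le L}\frac{r_j}{\ell_j},\qquad K=\min(\lfloor\varepsilon Q\rfloor,n).$$
The ratio $m_j/r_j$ increases to infinity, so $L$ is finite and tends to infinity with $n$. The ratio $r_j/\ell_j$ is unbounded, because $\sum r_j=\infty$ and $\sum\ell_j<\infty$. So $Q$, $K$ and the index attaining $Q$ all tend to infinity with $n$.

Apply Lemma 5 at that index. By (13), $|y_{n+k}-y_n|\le C\varepsilon+o(1)$ uniformly for $1\le k\le K$. Averaging over $k$ gives
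$$|y_n|\le C\varepsilon+o(1)+\frac1K\sum_{j=-K}^nu_{n-j}\,|B_{j+K}-B_j|.\tag{18}$$

Choose an integer $M\ge3$ with $2\varepsilon^{-1}e^{-(M-2)\varepsilon/2}\le\varepsilon$, and put $\gamma=\varepsilon^2/(2M)$. Neither depends on $n$. We cover the sum in (18) by three ranges.

*Range $j\le MK$.* Here $|B_{j+K}-B_j|=o(m_{(M+1)K})=o(m_K)$. By (14), the contribution is $o(1)$.

*Range $j\ge\gamma n$.* By Lemma 4, $K^{-1}|B_{j+K}-B_j|=o(m_n/n)$. By (14), the contribution is again $o(1)$.

*Range $MK<j<\gamma n$.* If this range is nonempty, then $K=\lfloor\varepsilon Q\rfloor\ge\varepsilon Q/2$. We have $K^{-1}|B_{j+K}-B_j|\le Cr_j$. Split the range into blocks of length $K$ and apply (14) to each. The contribution is at most
$$\frac C{m_K}\sum_{(M-1)K<i\le\gamma n}r_i.\tag{19}$$

For $i\le L$, the definition of $Q$ gives $r_{i+1}\le(1-1/Q)r_i$. Since $Kr_K\le m_K$,
$$\sum_{(M-1)K<i\le L}r_i\le r_KQ\,e^{-(M-2)K/Q}\le\varepsilon m_K .$$
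In particular $m_L\le m_{(M-1)K}+\varepsilon m_K\le Mm_K$.

For $i>L$, the definition of $L$ gives $r_i<m_i/(\varepsilon n)$. So if $N=\lfloor\gamma n\rfloor>L$, then $m_N-m_L\le(\gamma/\varepsilon)m_N$. Therefore
$$m_N-m_L\le(2\gamma/\varepsilon)\,m_L\le\varepsilon m_K .$$

Thus (19) is at most $C\varepsilon$, with $C$ independent of $\varepsilon$. We conclude that $\limsup|y_n|\le C\varepsilon$, which proves Theorem C. ∎

## 6. Proof of Corollary C′

**Lemma 6.** *Let $\ell_i>0$ be decreasing and summable, with tails $r_i=\sum_{j\ge i}\ell_j$. Suppose that $m_N=\sum_{i=1}^Nr_i\to\infty$. If $g_i$ is bounded and $\sum_{i\le N}g_ir_i=o(m_N)$, then*
$$\sum_{i\ge1}g_i(r_i-r_{i+N})=o(m_N).$$

**Proof.** Put $S_k=\sum_{i\le k}g_i$. Summation by parts against the increasing weights $r_k/r_i\le1$, for $i\le k$, gives
$$r_k|S_k|=o(m_k).\tag{20}$$

The sequence $q_i=r_i-r_{i+N}$ is decreasing, and its sum is $m_N$. Another summation by parts gives
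$$\Big|\sum_{i\le N}g_ir_{i+N}\Big|\le r_N\max_{k\le N}|S_k|\le\max_{k\le N}r_k|S_k|=o(m_N).$$
So $\sum_{i\le N}g_iq_i=o(m_N)$.

Fix $\eta>0$, and let $I\ge N$ be minimal with $r_{I+1}<\eta m_N/N$. Then $\sum_{i>I}q_i\le Nr_{I+1}\le\eta m_N$.

If $I>N$, then $r_k\ge\eta m_k/k$ for $N\le k\le I$. By (20), $|S_k|\le o(1)\,k$ on this range, uniformly as $N\to\infty$. With $q_k'=q_k1_{\{k\le I\}}$,
$$\Big|\sum_{N<i\le I}g_iq_i\Big|\le\sum_{N<k\le I}|S_k-S_N|(q'_k-q'_{k+1})\le o(1)\sum_kq'_k=o(m_N).$$
Let $\eta\to0$. ∎

To prove the corollary, assume again that $\bar g=0$. Let $g_{i,s}$ be the Lebesgue average of $g$ over $X_{i,s}$. On $E_s$ we have
$$h=\sum_{j\ge0}(\phi_s^j)'\cdot P(h1_Y)\circ\phi_s^j .$$
So (4) gives, as $i\to\infty$,
$$\int_{X_{i,s}}g\,d\mu=(\kappa_sg_{i,s}+o(1))\,r_{i,s},\qquad\mu(X_{i,s})\sim\kappa_sr_{i,s}.\tag{21}$$

Formula (15) holds for every bounded $g$. Also, $\sum_ie_i(r_i-r_{i+N})=o(m_N)$ whenever $e_i\to0$. Combining these facts with (4),
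$$B_N=\sum_s\kappa_s\sum_{i\ge1}g_{i,s}(r_{i,s}-r_{i+N,s})+o(m_N).\tag{22}$$

**(a)** By (21), Lemma 6 applies to each $s$ separately. Then (22) gives $B_N=o(m_N)$, and Theorem C applies.

**(b)** Let $\ell_{i,s}/\ell_i\to\gamma_s$, and put $g_i=\sum_s\kappa_s\gamma_sg_{i,s}$. By (21), $g$ is global with average $0$ exactly when $\sum_{i\le N}g_ir_i=o(m_N)$. Formula (22) becomes
$$B_N=\sum_{i\ge1}g_i(r_i-r_{i+N})+o(m_N).\tag{23}$$
Apply Lemma 6 and Theorem C.

**(c)** The standard asymptotics at an indifferent fixed point give $\ell_{i,s}\sim c_s'\,i^{-1-\alpha_s}$ with $c_s'>0$. So (b) applies, and $\ell_i\sim c\,i^{-1-\alpha}$ with $\alpha=\min_s\alpha_s$.

Conversely, suppose that (GL) holds. By Theorem C, the sum in (23) is $o(m_N)$. If $\alpha=1$, this sum differs from $\sum_{i\le N}g_ir_i$ by $O(Nr_N)=o(m_N)$, so $g$ is global with average $0$.

If $\alpha<1$, we obtain
$$\int_0^\infty g_{\lceil Nx\rceil}\,k(x)\,dx\to0,\qquad k(x)=x^{-\alpha}-(1+x)^{-\alpha}\in L^1(0,\infty).$$
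This holds as $N\to\infty$ through real values too, because dilations act continuously on $L^1$. The Mellin transform
$$\int_0^\infty x^{it}k(x)\,dx=\frac{\alpha\,\mathrm B(1+it,\alpha-it)}{1-\alpha+it}$$
has no real zeros. By Wiener's Tauberian theorem, the same limit holds with any $L^1$ function in place of $k$. Taking $x^{-\alpha}1_{(0,1)}(x)$ gives $\sum_{i\le N}g_ir_i=o(m_N)$. So $g$ is global with average $0$. ∎

## References

* [A97] J. Aaronson, *An Introduction to Infinite Ergodic Theory*, Amer. Math. Soc., 1997.
* [A26] J. Aaronson, Dual mixing and quasi-mixing of inner function restrictions, arXiv:2609.00217.
* [AD] J. Aaronson, M. Denker, Local limit theorems for partial sums of stationary sequences generated by Gibbs–Markov maps, *Stoch. Dyn.* 1 (2001).
* [BGL] C. Bonanno, P. Giulietti, M. Lenci, Infinite mixing for one-dimensional maps with an indifferent fixed point, *Nonlinearity* 31 (2018).
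* [BL] C. Bonanno, M. Lenci, Pomeau–Manneville maps are global-local mixing, *Discrete Contin. Dyn. Syst.* 41 (2021).
* [dBE] N. G. de Bruijn, P. Erdős, Some linear and some quadratic recursion formulas I, II, *Indag. Math.* 13 (1951), 14 (1952).
* [CD] F. Caravenna, R. Doney, Local large deviations and the strong renewal theorem, *Electron. J. Probab.* 24 (2019).
* [CK] I. Chevyrev, A. Korepanov, Rates of memory loss for null recurrent Markov chains, arXiv:2501.10169.
* [CT] V. Climenhaga, D. Thompson, Intrinsic ergodicity beyond specification: β-shifts, S-gap shifts, and their factors, *Israel J. Math.* 192 (2012).
* [CM] D. Coates, I. Melbourne, Global-local mixing for infinite measure dynamical systems, arXiv:2505.07492.
* [EFP] P. Erdős, W. Feller, H. Pollard, A property of power series with positive coefficients, *Bull. Amer. Math. Soc.* 55 (1949).
* [GOR] A. Garsia, S. Orey, E. Rodemich, Asymptotic behavior of successive coefficients of some power series, *Illinois J. Math.* 6 (1962).
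* [G] S. Gouëzel, Correlation asymptotics from large deviations in dynamical systems with infinite measure, *Colloq. Math.* 125 (2011).
* [K] K. Krickeberg, Strong mixing properties of Markov chains with infinite invariant measure, *Proc. Fifth Berkeley Symposium*, 1967.
* [L] M. Lenci, On infinite-volume mixing, *Comm. Math. Phys.* 298 (2010).
* [MT] I. Melbourne, D. Terhesiu, Operator renewal theory and mixing rates for dynamical systems with infinite measure, *Invent. Math.* 189 (2012); arXiv:1008.4113.
* [O] S. Orey, Strong ratio limit property, *Bull. Amer. Math. Soc.* 67 (1961).
* [R] M. Rychlik, Bounded variation and invariant measures, *Studia Math.* 76 (1983).
* [S] O. Sarig, Subexponential decay of correlations, *Invent. Math.* 150 (2002).
* [T] M. Thaler, The asymptotics of the Perron–Frobenius operator of a class of interval maps preserving infinite measures, *Studia Math.* 143 (2000).
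* [Z98] R. Zweimüller, Ergodic structure and invariant densities of non-Markovian interval maps with indifferent fixed points, *Nonlinearity* 11 (1998).
* [Z00] R. Zweimüller, Ergodic properties of infinite measure-preserving interval maps with indifferent fixed points, *Ergodic Theory Dynam. Systems* 20 (2000).
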